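\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}

\title{On the magneto-spectral height of regular bipartite graphs and suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give short proofs of results of Hu, Hua, Kamtue, Liu, M\"unch and Peyerimhoff on the magneto-spectral height. They showed that this invariant is at most $d-\sqrt d$ for $d$-regular bipartite graphs, that the extremal graphs correspond to unit weighing matrices, and that their maximal potentials have non-negative magnetic Bakry-\'Emery curvature, with a sharp lower bound. We obtain the upper bound and its equality case from one test function, and all curvature statements from one sum of squares. No curvature matrices are needed. The same arguments cover triangle-free graphs and improve $CD^\sigma(0,\infty)$ to $CD^\sigma(0,d)$. Finally, we prove their theorem on suspensions by writing down an explicit potential, without any induction.
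\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the magneto-spectral height of a graph, which was introduced in \cite{HHKLMP}. We first fix the notation.

All graphs $G=(V,E)$ are finite, simple and non-empty. We write $x\sim y$ for adjacent vertices, $S_k(x)$ for the set of vertices at distance $k$ from $x$, and $\delta_x$ for the indicator function of $x$. Functions on $V$ are complex valued, and $\langle f,g\rangle=\sum_x f(x)\overline{g(x)}$. A \emph{magnetic potential} $\sigma$ assigns to each oriented edge a number $\sigma(x,y)\in S^1$ such that $\sigma(y,x)=\overline{\sigma(x,y)}$. It defines the self-adjoint operators
$$ A^\sigma f(x)=\sum_{y\sim x}\sigma(x,y)f(y), \qquad \Delta^\sigma f(x)=\sum_{y\sim x}\big(f(x)-\sigma(x,y)f(y)\big). $$
For $\sigma\equiv1$ we write $\Delta$ instead of $\Delta^\sigma$. The smallest eigenvalue $\lambda_1^\sigma(G)$ of $\Delta^\sigma$ is the minimum of
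$$ \RR^\sigma(f)=\frac{\langle\Delta^\sigma f,f\rangle}{\|f\|^2}=\frac{1}{\|f\|^2}\sum_{\{x,y\}\in E}|f(x)-\sigma(x,y)f(y)|^2 $$
over all $f\neq0$, and every minimizer is an eigenfunction.

\begin{definition}[\cite{HHKLMP}]
The number $\nu(G)=\max_\sigma\lambda_1^\sigma(G)$ is the \emph{magneto-spectral height} of $G$. Potentials attaining the maximum, which exist by compactness, are called \emph{maximal}.
\end{definition}

A \emph{unit weighing matrix} of order $n$ and weight $d$ is an $n\times n$ matrix $B$ with entries in $S^1\cup\{0\}$ and $BB^*=d\,\Id$ (see \cite{BKR13}). These matrices form the set $UW(n,d)$.

Magnetic Bakry-\'Emery curvature \cite{LMP19} is defined by the forms\footnote{Our Laplacians are non-negative operators. The sign of $\Gamma_2^\sigma$ is the standard one of \cite{LMP19}, which is also the one used in the computations of \cite{HHKLMP}. The definition displayed in \cite[Subsection 3.4]{HHKLMP} has the opposite sign.}
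\begin{align*}
2\Gamma^\sigma(f,g)(x)&=\sum_{y\sim x}\big(f(x)-\sigma(x,y)f(y)\big)\overline{\big(g(x)-\sigma(x,y)g(y)\big)},\\
2\Gamma_2^\sigma(f)&=-\Delta\Gamma^\sigma(f)+2\re\Gamma^\sigma(f,\Delta^\sigma f),
\end{align*}
where $\Gamma^\sigma(f)=\Gamma^\sigma(f,f)$. For $N\in(0,\infty]$, the condition $CD^\sigma(K,N)$ holds at $x$ if
$$ \Gamma_2^\sigma(f)(x)\ge\frac1N|\Delta^\sigma f(x)|^2+K\,\Gamma^\sigma(f)(x)\quad\text{for all $f:V\to\C$.} $$
The supremum of these $K$ is denoted by $K_N^\sigma(x)$. The graph satisfies $CD^\sigma(K,N)$ if each of its vertices does.

\subsection{Structure of the paper}

The paper \cite{HHKLMP} does not single out one theorem. We take as its main theorem the chain of results on regular bipartite graphs which is highlighted in its abstract, namely \cite[Proposition 3.3, Theorems 3.15 and 3.18]{HHKLMP}. This is Theorem \ref{thm:main} below, and it is proved in Section \ref{sec:bipartite}.

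Section \ref{sec:constructions} deals with graph constructions. We recover the closedness of the extremal class under two products (Proposition \ref{prop:products}). Then we give a short proof of the other theorem of \cite{HHKLMP} with a long proof, the one on suspensions (Theorem \ref{thm:susp}). None of our proofs relies on a result of \cite{HHKLMP}, or on any cited result.

\subsection{Context and earlier work}

The difficult part of Theorem \ref{thm:main} is the curvature statement. The only earlier proof we know is the one in \cite{HHKLMP}. It fixes a gauge, writes down the matrix of $\Gamma_2^\sigma$, splits off a diagonal part and takes a Schur complement. After a change of basis, a second Schur complement gives the curvature matrix of Hu and Liu \cite{HL22}, which is then diagonalized. The conclusion rests on \cite[Theorem 3.2]{HL22}, an extension of \cite{CKLP22} to connections.

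We replace all these steps by one substitution. For an extremal potential, $A^\sigma/\sqrt d$ is unitary. If we apply $A^\sigma$ to the restriction of $f$ to $S_1(x)$, then $\Gamma_2^\sigma(f)(x)$ decouples into forms in two variables, one for each vertex of $\{x\}\cup S_2(x)$. It only remains to complete squares, a standard device in this subject (see, e.g., \cite{LY10}).

For the spectral statements we claim less. The bound $d-\sqrt d$ is proved in \cite{HHKLMP} by a trace argument and the symmetry of bipartite spectra. We use instead the test function on a star behind the classical estimate $\sqrt{d_{\max}}$ for the spectral radius (see \cite{LP73}). The link between the equation $(A^\sigma)^2=d\,\Id$ and weighing matrices is well known for signed graphs \cite{BCKW18,Ra15}, and such potentials are the unitary signings of Alon and Zheng \cite{AZ20}. The product constructions are those of \cite{HHKLMP}. Their signed versions appear in \cite{Hu19,HLL20,Ra15}.

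The lower bound for suspensions is proved in \cite{HHKLMP} by reducing to trees and labelling the edges of a tree inductively with sixth roots of unity, which leads to a sum of squares. We keep this kind of sum of squares, but use it only for stars, whose maximal potentials are described in \cite[Corollary 4.13]{HHKLMP}. The simplification is that stars suffice, by the folklore fact that graphs without isolated vertices have spanning star forests without isolated vertices.

\section{Regular bipartite graphs}\label{sec:bipartite}

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be a $d$-regular bipartite graph, $d\ge1$.
\begin{itemize}
\item[(a)] We have $\nu(G)\le d-\sqrt d$. For any potential $\sigma$, the following are equivalent:
\begin{itemize}
\item[(i)] $\lambda_1^\sigma(G)=d-\sqrt d$;
\item[(ii)] $(A^\sigma)^2=d\,\Id$;
\item[(iii)] the eigenvalues of $\Delta^\sigma$ are $d\pm\sqrt d$, both of multiplicity $|V|/2$;
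\item[(iv)] $\sum_{y:\,x\sim y\sim z}\sigma(x,y)\sigma(y,z)=0$ for all $x\in V$ and $z\in S_2(x)$.
\end{itemize}
\item[(b)] With the vertices ordered according to the bipartition, these conditions hold if and only if
\begin{equation}\label{eq:block}
A^\sigma=\begin{pmatrix}0&B\\B^*&0\end{pmatrix}
\end{equation}
with $B\in UW(|V|/2,d)$. Every $B\in UW(n,d)$ arises in this way from a $d$-regular bipartite graph with $2n$ vertices and height $d-\sqrt d$.
\item[(c)] Let $\nu(G)=d-\sqrt d$ and let $\sigma$ be maximal. Then $G$ satisfies $CD^\sigma(0,d)$, and hence $CD^\sigma(0,\infty)$. Suppose that $d\ge2$, and that each $z\in S_2(x)$ has at least $b\ge2$ common neighbours with a given vertex $x$ (this is always true for $b=2$). Then
\begin{equation}\label{eq:curv}
K_\infty^\sigma(x)\ge\min\left\{2,\,d\left(1-\frac2b\right)\right\}.
\end{equation}
Equality holds if each $z\in S_2(x)$ has exactly $b$ common neighbours with $x$. In particular, $K_\infty^\sigma(x)=0$ if all these numbers equal $2$.
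\end{itemize}
\end{theorem}

The assumption $d\ge2$ is implicit in \cite{HHKLMP}. For $d=1$ the set $S_2(x)$ is empty, and Lemma \ref{lem:sos} below gives $K^\sigma_\infty(x)=2$.

Throughout this section we write $A=A^\sigma$, so that $\Delta^\sigma=d\,\Id-A$.

\subsection{The upper bound and unit weighing matrices}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
Fix $x\in V$. The function $p=A\delta_x$ has modulus $1$ on $S_1(x)$ and vanishes elsewhere. Hence $\|p\|^2=d$ and $\langle p,\delta_x\rangle=0$. Also $\langle Ap,p\rangle=0$, as there are no edges within $S_1(x)$. For
$$ f=\sqrt d\,\delta_x+p $$
we get $\|f\|^2=2d$ and $\langle Af,f\rangle=2d\sqrt d$. So $\RR^\sigma(f)=d-\sqrt d$ for every $\sigma$, which proves the upper bound.

If (i) holds, then $f$ is a minimizer, so $Af=\sqrt d f$. This equation says $A^2\delta_x=d\,\delta_x$, and (ii) follows since $x$ was arbitrary. Next, (ii) implies (iii) because $A$ has trace zero, and (iii) implies (i). Finally, the diagonal entries of $A^2$ equal $d$, and its only other entries which can be non-zero are the sums in (iv). Thus (ii) and (iv) are equivalent.

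By regularity, the two parts of $V$ have the same size. So $A$ has the form \eqref{eq:block} with a square matrix $B$, and $A^2$ has the diagonal blocks $BB^*$ and $B^*B$. If one of them equals $d\,\Id$, so does the other. Hence (ii) means $B\in UW(|V|/2,d)$. Conversely, for $B\in UW(n,d)$ the equations $BB^*=B^*B=d\,\Id$ show that each row and column has exactly $d$ non-zero entries. So \eqref{eq:block} defines a $d$-regular bipartite graph with a potential satisfying (ii).
\end{proof}

\subsection{Magnetic Bakry-\'Emery curvature}

Assume now that $A^2=d\,\Id$, and fix $x\in V$. For $z\in Z:=\{x\}\cup S_2(x)$, let $m_z$ be the number of common neighbours of $x$ and $z$. In particular, $m_x=d$.

\begin{lemma}\label{lem:sos}
Let $f:V\to\C$, let $u$ agree with $f$ on $S_1(x)$ and vanish elsewhere, and put $w=Au$. Then
\begin{align}
2d\,\Gamma^\sigma(f)(x)&=|\Delta^\sigma f(x)|^2+\sum_{z\in S_2(x)}|w(z)|^2,\label{eq:G1}\\
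2d\,\Gamma_2^\sigma(f)(x)&=2|\Delta^\sigma f(x)|^2+\sum_{z\in S_2(x)}d\left(1-\frac2{m_z}\right)|w(z)|^2+R,\label{eq:G2}
\end{align}
where
$$ R=\frac{d-1}{2}\,|m_xf(x)-2w(x)|^2+\sum_{z\in S_2(x)}\frac{d}{2m_z}\,|m_zf(z)-2w(z)|^2\ge0. $$
\end{lemma}

\begin{proof}
Put $a=f(x)$ and $c=w(x)=Af(x)$, so that $\Delta^\sigma f(x)=da-c$. The function $w$ is supported in $Z$, and $A^2=d\,\Id$ gives
\begin{equation}\label{eq:unitary}
d\|u\|^2=\sum_{z\in Z}|w(z)|^2.
\end{equation}
Since $2\Gamma^\sigma(f)(x)=d|a|^2-2\re(a\bar c)+\|u\|^2$, this proves \eqref{eq:G1}.

Let $Q=2d\,\Id-\Delta$, that is, $Q\varphi(v)=d\varphi(v)+\sum_{y\sim v}\varphi(y)$. The definitions of the two forms read
$$ 2\Gamma^\sigma(f,g)=Q(f\bar g)-f\,\overline{Ag}-(Af)\,\bar g,\qquad 2\Gamma_2^\sigma(f)=Q\Gamma^\sigma(f)-2\re\Gamma^\sigma(f,Af). $$
Inserting the first formula into the second and using $A^2f=df$, we get
$$ 4\Gamma_2^\sigma(f)=Q^2|f|^2-4\re Q(f\,\overline{Af})+2d|f|^2+2|Af|^2. $$
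At the vertex $x$ we have
\begin{align*}
Q^2|f|^2(x)&=d^2|a|^2+2d\|u\|^2+\sum_{z\in Z}m_z|f(z)|^2,\\
Q(f\,\overline{Af})(x)&=da\bar c+\langle u,Af\rangle=da\bar c+\langle w,f\rangle.
\end{align*}
We substitute these expressions, use \eqref{eq:unitary}, and collect the terms with $z=x$:
\begin{align*}
4\Gamma_2^\sigma(f)(x)={}&(d^2+3d)|a|^2-4(d+1)\re(a\bar c)+4|c|^2\\
&+\sum_{z\in S_2(x)}\Big(m_z|f(z)|^2-4\re\big(w(z)\overline{f(z)}\big)+2|w(z)|^2\Big).
\end{align*}
The first line on the right equals $\frac4d|da-c|^2+\frac{d-1}{d}|da-2c|^2$. The summand in the second line equals $\big(2-\frac4{m_z}\big)|w(z)|^2+\frac1{m_z}|m_zf(z)-2w(z)|^2$. Multiplication by $d/2$ yields \eqref{eq:G2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By (a), conditions (ii) and (iv) hold. The sum in (iv) has $m_z\ge1$ terms of modulus one and vanishes, so $m_z\ge2$ for all $z\in S_2(x)$. Thus all terms in \eqref{eq:G2} are non-negative, and the first of them gives $CD^\sigma(0,d)$. Comparing \eqref{eq:G2} with \eqref{eq:G1} term by term gives \eqref{eq:curv}.

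Now let $m_z=b$ for all $z\in S_2(x)$. Take any $u\neq0$ supported in $S_1(x)$, put $w=Au\neq0$, and choose $f$ with $f=u$ on $S_1(x)$ and $f(z)=2w(z)/m_z$ for $z\in Z$. Then $R=0$ and $\Delta^\sigma f(x)=w(x)$, so that
$$ K_\infty^\sigma(x)\le\frac{\Gamma_2^\sigma(f)(x)}{\Gamma^\sigma(f)(x)}=2\,\frac{|w(x)|^2}{\|w\|^2}+d\left(1-\frac2b\right)\left(1-\frac{|w(x)|^2}{\|w\|^2}\right). $$
For $u=A\delta_x$ we have $w=d\,\delta_x$, and the right hand side is $2$. As $d\ge2$, we can also choose $u$ orthogonal to $A\delta_x$. Then $w(x)=0$, and the right hand side is $d(1-2/b)$. Hence \eqref{eq:curv} is an equality.
\end{proof}

\begin{remark}
Subtracting $\frac{2d}N|\Delta^\sigma f(x)|^2$ from \eqref{eq:G2}, the same proof gives
$$ K_N^\sigma(x)\ge\min\left\{2-\frac{2d}N,\,d\left(1-\frac2b\right)\right\}\quad\text{for all $N\in(0,\infty]$,} $$
again with equality if $m_z=b$ for all $z\in S_2(x)$. Moreover, the proofs of (a) and (c) use bipartiteness only through the absence of triangles. These two parts therefore hold for all triangle-free $d$-regular graphs.
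\end{remark}

\section{Graph constructions}\label{sec:constructions}

\subsection{Products}

Call a $d$-regular bipartite graph \emph{extremal} if its height is $d-\sqrt d$. For two graphs with given bipartitions, $G_1\odot G_2$ denotes the bipartite graph whose biadjacency matrix is the Kronecker product of the two biadjacency matrices.

\begin{proposition}[{\cite[Proposition 3.4 and Remark 3.17]{HHKLMP}}]\label{prop:products}
If $G_1$ and $G_2$ are extremal, then so are $G_1\odot G_2$ and the Cartesian product $G_1\times G_2$.
\end{proposition}

\begin{proof}
Let $d_j$ be the degree of $G_j$, and let $A_j$ and $B_j$ be the matrices in \eqref{eq:block} for a maximal potential of $G_j$. Then $B_1\otimes B_2$ is a unit weighing matrix of weight $d_1d_2$, so Theorem \ref{thm:main}(b) applies to $G_1\odot G_2$.

Let $J$ be the diagonal matrix with entries $+1$ and $-1$ on the two parts of $G_1$. Then $A=A_1\otimes\Id+J\otimes A_2$ is the magnetic adjacency matrix of a potential on the $(d_1+d_2)$-regular bipartite graph $G_1\times G_2$. Since $JA_1=-A_1J$, we have $A^2=(d_1+d_2)\,\Id$, and Theorem \ref{thm:main}(a) applies.
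\end{proof}

\begin{example}[Hypercubes and complete bipartite graphs]
The Fourier matrix $(e^{2\pi ijk/d})_{j,k}$ lies in $UW(d,d)$. So $K_{d,d}$ is extremal, and so is the hypercube $Q^d=(K_{1,1})^d$, by Proposition \ref{prop:products}. Thus the bound in Theorem \ref{thm:main}(a) is sharp for every $d$. For $d\ge2$, Theorem \ref{thm:main}(c) applies with equality, where $b=2$ for $Q^d$ and $b=d$ for $K_{d,d}$. All maximal potentials therefore have $K_\infty^\sigma\equiv0$ on $Q^d$ and $K_\infty^\sigma\equiv\min\{2,d-2\}$ on $K_{d,d}$.
\end{example}

\subsection{Suspensions}

The \emph{suspension} $\tilde G$ of $G$ has one additional vertex $o$, which is adjacent to all vertices of $G$.

\begin{theorem}[{\cite[Theorem 4.11]{HHKLMP}}]\label{thm:susp}
If $G$ has no isolated vertices, then
$$ 1\le\nu(\tilde G)\le\nu(G)+1. $$
In particular, $\nu(\tilde T)=1$ for all trees $T$ with two or more vertices.
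\end{theorem}

\begin{proof}
For the lower bound, choose a spanning subgraph of $G$ without isolated vertices and with as few edges as possible. Each of its edges has an endpoint of degree one, since otherwise that edge could be deleted. So its components are stars with at least two vertices.

Put $\sigma=1$ on all edges of $G$. For each star, with centre $x_0$ and leaves $x_1,\dots,x_{k-1}$, put
$$ \sigma(x_j,o)=\xi^j\quad\text{for $0\le j\le k-1$, where $\xi=e^{2\pi i/k}$.} $$
Let $f$ be a function on $\tilde G$, and write $t=f(o)$ and $z_j=f(x_j)$. The edges of this star and the edges joining it to $o$ contribute to $\langle\Delta^\sigma f,f\rangle$ the amount
$$ \sum_{j=1}^{k-1}|z_j-z_0|^2+\sum_{j=0}^{k-1}|z_j-\xi^jt|^2=|t|^2+\sum_{j=0}^{k-1}|z_j|^2+\sum_{j=1}^{k-1}|z_j-z_0-\xi^jt|^2. $$
This identity follows by expanding the squares involving $t$. Both sides contain $k|t|^2$, and the mixed terms agree because $\sum_{j=0}^{k-1}\xi^j=0$. The stars partition $V$, and all remaining edges contribute non-negative terms. Summing over the stars gives $\langle\Delta^\sigma f,f\rangle\ge\|f\|^2$, so $\nu(\tilde G)\ge1$.

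The upper bound is obtained as in \cite{HHKLMP}. Given any potential on $\tilde G$, take an eigenfunction for the smallest eigenvalue of its restriction to $G$, and extend it by $f(o)=0$. The extension raises the Rayleigh quotient by exactly $1$, so $\nu(\tilde G)\le\nu(G)+1$.

Finally, for any potential on a tree $T$, the equations $f(x)=\sigma(x,y)f(y)$ for all $x\sim y$ can be solved outwards from the value $1$ at a root. Hence $\nu(T)=0$ and $\nu(\tilde T)=1$.
\end{proof}

\end{document}
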